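\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\begin{frontmatter}
\title{Inequivalent occurrences of a coatom in the poset of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two vertices of a graph are pseudosimilar if their deletions give isomorphic graphs but no automorphism maps one to the other. In the poset of graphs ordered by induced containment, such vertices give inequivalent occurrences of a single coatom. We study the largest size $p(n)$ of a set of mutually pseudosimilar vertices in a graph of order $n$, and prove that $p(n)>n/(24\log_2 n)$ for all $n\ge24$. Therefore $p(n)=n^{1-o(1)}$, whereas the best earlier exponent known to us is $2/3$. Our sets satisfy a splitting condition resembling that of zero-split intervals, and under this condition the bound is optimal up to a constant factor. We do not decide whether $p(n)$ can be linear without the condition.
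\end{abstract}
\end{frontmatter}

\section{Introduction}

When one combinatorial object is contained in another it may occur in several ways, and we can ask how many of these differ by more than a symmetry. In this paper we consider this question for the cover relations of the poset $\mathcal{G}$ of unlabelled graphs, where $H\le G$ if $H$ is an induced subgraph of $G$. All our graphs are finite and simple. The graphs covered by $G$, which we call its \emph{coatoms}, are the graphs $G-v$ obtained by deleting one vertex.

Vertices $u$ and $v$ are \emph{similar} if an automorphism of $G$ maps $u$ to $v$. They are \emph{pseudosimilar} if they are not similar and yet $G-u\cong G-v$. A set of vertices is \emph{mutually pseudosimilar} if any two of its elements are pseudosimilar. Let $p(n)$ be the largest size of such a set in a graph of order $n$.

The poset $\mathcal{G}$ is studied by Smith in \cite{Smi18}. There it is deduced from a theorem of Thomassen \cite{Tho87} that a graph with only one coatom is vertex transitive, so $p(n)<n$ for $n>1$. For directed graphs there is no such obstruction, as all vertices of a transitive tournament are mutually pseudosimilar.

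Pseudosimilar vertices go back to Harary and Palmer \cite{HP66}, and much of the interest in them comes from the reconstruction conjecture. Kimble, Schwenk and Stockmeyer \cite{KSS81} showed that $p(n)$ is unbounded, and Godsil and Kocay \cite{GK83} studied sets of size three. The problem of determining the growth of $p(n)$, and in particular whether it is linear, is discussed by Lauri \cite{Lau97,Lau03} and by Lauri and Scapellato \cite{LS16}. We know of no earlier construction of $k$ mutually pseudosimilar vertices that improves on the bound $O(k^{3/2})$ appearing in Lauri's work, which corresponds to $p(n)=\Omega(n^{2/3})$.

We reduce the order to $O(k\log k)$. This determines the exponent of $p(n)$, and leaves a factor of $O(\log n)$ between the upper and lower bounds.

Our sets satisfy a splitting condition that resembles the method of \cite{Smi18}, which originates in work of McNamara and Steingr\'imsson \cite{MS15} on permutations. There one attaches a set of vertices to each occurrence of $H$ in $G$, asks when these sets are disjoint, and compares the one-vertex extensions of different occurrences. Our condition attaches disjoint sets to the occurrences of a coatom. Disjointness then forces every deleted vertex to control at least $\log_2k$ vertices of its own, and we build a graph in which it controls only $O(\log k)$. The parity gates in the construction are those of Cai, F\"urer and Immerman \cite{CFI92}. A parity that is lost when a vertex is deleted also underlies the non-reconstructible tournaments of Stockmeyer \cite{Sto77}.

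In Section~\ref{sec:split} we introduce split sets and bound the order of a graph that contains one. In Section~\ref{sec:trees} we construct a coloured graph from parity trees. In Section~\ref{sec:main} we remove the colours and obtain our bounds on $p(n)$. Some questions that remain are collected in Section~\ref{sec:que}.

\section{Split Sets}\label{sec:split}

In this section we give a condition for coatoms that resembles zero-splitness. An \emph{occurrence} of $H$ in $G$ is a set $\eta\subseteq V(G)$ that induces a copy of $H$, and its \emph{zero set} is $V(G)\setminus\eta$. The zero-split condition of \cite{Smi18} requires two families of occurrences to have disjoint zero sets. For a coatom the zero sets are distinct singletons, so this holds automatically. We look instead at the places where the deleted vertex can be put back. We write $N(v)$ for the set of neighbours of $v$.

\begin{defn}
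Given an isomorphism $\phi\colon G-v\to G-u$, the \emph{reattachment} of $v$ along $\phi$ is the set $\phi^{-1}(N(u))\subseteq V(G-v)$.
\end{defn}

Adding a new vertex to $G-v$ and joining it to a reattachment of $v$ gives a copy of $G$, in which the new vertex plays the role of $u$.

\begin{lem}\label{lem:distinct}
Let $\phi\colon G-v\to G-u$ and $\phi'\colon G-v\to G-u'$ be isomorphisms. If the reattachments of $v$ along $\phi$ and $\phi'$ are equal, then $u$ and $u'$ are similar.
\begin{proof}
The isomorphism $\phi'\phi^{-1}\colon G-u\to G-u'$ maps $N(u)$ onto $N(u')$. Sending $u$ to $u'$ extends it to an automorphism of $G$.
\end{proof}
\end{lem}

\begin{defn}\label{def:split}
A mutually pseudosimilar set $R$ is \emph{split} if there are pairwise disjoint sets $Y_v\subseteq V(G-v)$, for $v\in R$, with the following property. For all $u,v\in R$ there is an isomorphism $G-v\to G-u$ along which the reattachment of $v$ agrees with $N(v)$ outside $Y_v$.
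\end{defn}

Note that a subset of a split set is split. Note also that pseudosimilar vertices have the same degree, because isomorphic graphs have the same number of edges.

\begin{thm}\label{thm:lower}
If a graph of order $n$ has a split set $R$ of $k\ge2$ mutually pseudosimilar vertices, then $n\ge k\log_2k$. If these vertices have degree $t$, then also $n\ge k^{1+1/t}$.
\begin{proof}
Fix $v\in R$, and for each $u\in R$ let $N_u$ be the reattachment of $v$ given by Definition~\ref{def:split}. By Lemma~\ref{lem:distinct} the $k$ sets $N_u$ are distinct. They agree outside $Y_v$, so the sets $N_u\cap Y_v$ are distinct, and hence $2^{|Y_v|}\ge k$.

Every $N_u$ has size $t$, so the sets $N_u\cap Y_v$ have a common size $j\le t$. This gives $k\le\binom{|Y_v|}{j}\le|Y_v|^t$. The $k$ sets $Y_v$ are disjoint, so both bounds follow by summing over $v\in R$.
\end{proof}
\end{thm}

\section{Parity Trees}\label{sec:trees}

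In this section we construct a coloured graph whose order is close to the bounds of Theorem~\ref{thm:lower}. The idea is to give each of $k=2^d$ special vertices an address of $d$ bits, which can only be read after $d$ parities have been computed. Every special vertex supplies one input to every parity. Once it is deleted these inputs can be changed freely, and so its address is lost.

Fix integers $1\le t\le d$ and a partition $\mathcal{B}$ of $[d]=\{1,\ldots,d\}$ into $t$ non-empty blocks, each of size at most $\lceil d/t\rceil$. A \emph{node} is a word over $\F$ of length at most $d$. The empty word $\emptyset$ is the \emph{root}, the words in $\F^d$ are the \emph{leaves}, and a node $u$ with $|u|<d$ has \emph{children} $u0$ and $u1$.

Given a node $u$ of length $j$ and $h\in\F^d$, let $u+h$ be the node obtained by adding $h_1\cdots h_j$ to $u$ letter by letter. So for $j<d$ and $\epsilon\in\F$ we have
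\begin{equation}\label{eq:child}
u\epsilon+h=(u+h)(\epsilon+h_{j+1}),
\end{equation}
where the right hand side is a concatenation.

\begin{defn}\label{def:X}
The graph $X=X(d,\mathcal{B})$ has the following vertices:
\begin{itemize}
\item a \emph{wire} $w(u,i,\alpha)$ for every node $u$, $i\in[d]$ and $\alpha\in\F$;
\item a \emph{gate} $g(u,i,\alpha_0,\alpha_1)$ for every node $u$ with $|u|<d$, $i\in[d]$ and $\alpha_0,\alpha_1\in\F$;
\item a \emph{decoder} $c(x,B,\beta)$ for every leaf $x$, $B\in\mathcal{B}$ and $\beta\in\F^B$;
\item a \emph{pin} $s_x$ for every leaf $x$.
\end{itemize}
Its edges are as follows:
\begin{itemize}
\item[(E1)] $g(u,i,\alpha_0,\alpha_1)$ is joined to $w(u0,i,\alpha_0)$, $w(u1,i,\alpha_1)$ and $w(u,i,\alpha_0+\alpha_1)$;
\item[(E2)] $w(x,i,\alpha)$ is joined to $w(\emptyset,i,x_i)$, for every leaf $x$, $i\in[d]$ and $\alpha\in\F$;
\item[(E3)] $c(x,B,\beta)$ is joined to $w(x,i,\beta_i)$, for every $i\in B$;
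\item[(E4)] $s_x$ is joined to $c(x,B,0)$, for every $B\in\mathcal{B}$.
\end{itemize}
The \emph{depth} of a wire or gate is the length $|u|$ of its node. We colour a wire with $(w,i,|u|)$, a gate with $(g,i,|u|)$, and all decoders with one further colour. The pins are uncoloured.
\end{defn}

A map \emph{preserves colours} if it sends each coloured vertex to one of the same colour and sends uncoloured vertices to uncoloured vertices.

\begin{ex}
Let $d=t=1$, and omit $i$ and $B$ from the notation. Then $X$ has six wires, four gates, four decoders and two pins. There is an isomorphism $X-s_0\to X-s_1$ given by $s_1\mapsto s_0$ and
\begin{align*}
w(0,\alpha)&\mapsto w(1,\alpha+1), & c(0,\beta)&\mapsto c(1,\beta+1),\\
w(1,\alpha)&\mapsto w(0,\alpha), & c(1,\beta)&\mapsto c(0,\beta),\\
w(\emptyset,\alpha)&\mapsto w(\emptyset,\alpha+1), & g(\emptyset,\alpha_0,\alpha_1)&\mapsto g(\emptyset,\alpha_1,\alpha_0+1).
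\end{align*}
Sending $s_0$ to $s_1$ does not extend this to an automorphism. Indeed, the neighbour $c(0,0)$ of $s_0$ is mapped to $c(1,1)$, which is not adjacent to $s_1$.
\end{ex}

First we show that all pins give the same coatom.

\begin{lem}\label{lem:cards}
For any $a,h\in\F^d$ there is a colour preserving isomorphism $\phi\colon X-s_a\to X-s_{a+h}$. The reattachment of $s_a$ along $\phi$ is $\{c(a,B,h|_B)\,|\,B\in\mathcal{B}\}$.
\begin{proof}
Let $\chi(u)=1$ if the node $u$ is a prefix of $a$, and $\chi(u)=0$ otherwise. So $\chi(\emptyset)=1$, the only leaf with $\chi(x)=1$ is $a$, and
\begin{equation}\label{eq:chi}
\chi(u)=\chi(u0)+\chi(u1)\qquad\text{whenever }|u|<d.
\end{equation}
Define $\phi$ by
\begin{align*}
w(u,i,\alpha)&\mapsto w(u+h,\,i,\,\alpha+\chi(u)h_i),\\
g(u,i,\alpha_0,\alpha_1)&\mapsto g(u+h,\,i,\,\gamma_0,\gamma_1),\\
c(x,B,\beta)&\mapsto c(x+h,\,B,\,\beta+\chi(x)h|_B),\\
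s_x&\mapsto s_{x+h}\qquad(x\ne a),
\end{align*}
where for a gate of depth $j$ we set
$$\gamma_{\epsilon+h_{j+1}}=\alpha_\epsilon+\chi(u\epsilon)h_i\qquad\text{for }\epsilon\in\F.$$
The map $u\mapsto u+h$ permutes the nodes of each length, and for a fixed node the remaining coordinates are transformed bijectively. Therefore $\phi$ is a colour preserving bijection from $V(X-s_a)$ to $V(X-s_{a+h})$. We check each type of edge.

For (E1), the image of $g(u,i,\alpha_0,\alpha_1)$ is joined, for each $\epsilon\in\F$, to
$$w\big((u+h)(\epsilon+h_{j+1}),\,i,\,\gamma_{\epsilon+h_{j+1}}\big)=w\big(u\epsilon+h,\,i,\,\alpha_\epsilon+\chi(u\epsilon)h_i\big),$$
by \eqref{eq:child}. This is the image of $w(u\epsilon,i,\alpha_\epsilon)$. Its third neighbour is $w(u+h,i,\gamma_0+\gamma_1)$. By \eqref{eq:chi} we have $\gamma_0+\gamma_1=\alpha_0+\alpha_1+\chi(u)h_i$, so this is the image of $w(u,i,\alpha_0+\alpha_1)$.

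For (E2), the wire $w(x,i,\alpha)$ is mapped to a wire with leaf $x+h$ and index $i$. Both such wires are joined to $w(\emptyset,i,x_i+h_i)$, which is the image of $w(\emptyset,i,x_i)$ because $\chi(\emptyset)=1$.

For (E3), the image of $c(x,B,\beta)$ is joined to $w(x+h,i,\beta_i+\chi(x)h_i)$ for each $i\in B$, which is the image of $w(x,i,\beta_i)$.

For (E4), the pins of $X-s_a$ are the $s_x$ with $\chi(x)=0$. For these $x$, the decoder $c(x,B,0)$ is mapped to $c(x+h,B,0)$, which is joined to $s_{x+h}$.

So $\phi$ maps edges to edges. Both graphs have $|E(X)|-t$ edges, hence $\phi$ is an isomorphism. Finally, the neighbours of $s_{a+h}$ are the decoders $c(a+h,B,0)$, and their preimages are the decoders $c(a,B,h|_B)$.
\end{proof}
\end{lem}

Next we show that when every pin is present the addresses can be read.

\begin{lem}\label{lem:rigid}
A colour preserving automorphism of $X$ fixes every pin.
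\begin{proof}
Let $\psi$ be such an automorphism, and for $0\le j\le d$ let
$$Z_j=\{w(u,i,0)\,|\,|u|=j,\ i\in[d]\}.$$
We show that $\psi(Z_j)=Z_j$ by downward induction on $j$. The map $\psi$ permutes the pins, so it permutes their neighbours $c(x,B,0)$. The wires adjacent to these decoders form the set $Z_d$, which gives the case $j=d$.

Suppose $\psi(Z_{j+1})=Z_{j+1}$. The gates of depth $j$ with two neighbours in $Z_{j+1}$ are exactly the gates $g(u,i,0,0)$ with $|u|=j$, so $\psi$ permutes these. Their neighbours of depth $j$ form the set $Z_j$, which completes the induction.

The colour class $(w,i,0)$ consists of the two wires $w(\emptyset,i,0)$ and $w(\emptyset,i,1)$, and only the first lies in $Z_0$. Therefore $\psi$ fixes both, for every $i$.

Now suppose $\psi(s_x)=s_y$, and let $i\in[d]$. The only wire of colour $(w,i,d)$ that is adjacent to a neighbour of $s_x$ is $w(x,i,0)$, so $\psi(w(x,i,0))=w(y,i,0)$. The only neighbours of these two wires with colour $(w,i,0)$ are $w(\emptyset,i,x_i)$ and $w(\emptyset,i,y_i)$, respectively. As $\psi$ fixes $w(\emptyset,i,x_i)$, we get $x_i=y_i$. This holds for all $i$, so $x=y$.
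\end{proof}
\end{lem}

\section{The Growth of $p(n)$}\label{sec:main}

To obtain an element of $\mathcal{G}$ we record the colours of $X$ with a few extra vertices, which is a standard device.

\begin{defn}
Let $C_1,\ldots,C_m$ be the colour classes of $X$ and let $r\ge2$. The uncoloured graph $X^r$ is obtained from $X$ by adding a path $f_0f_1\cdots f_m$, a vertex $q$ joined to every $f_j$, and $r$ vertices joined only to $q$, and then joining $f_j$ to every vertex of $C_j$, for $1\le j\le m$.
\end{defn}

\begin{lem}\label{lem:frame}
The graph $X^r$ is connected, and each of its automorphisms restricts to a colour preserving automorphism of $X$.
\begin{proof}
Every coloured vertex is adjacent to some $f_j$ and every pin is adjacent to a decoder, so $X^r$ is connected.

Every coloured vertex also has a neighbour in $X$. So a vertex of degree one in $X^r$ is either a pin or one of the $r$ vertices joined only to $q$. No vertex is adjacent to two pins, which implies that $q$ is the only vertex with at least two neighbours of degree one. Hence an automorphism fixes $q$ and preserves the induced path $f_0\cdots f_m$, whose vertices are the other neighbours of $q$. It cannot reverse this path, since $f_0$ has degree two and $f_m$ has degree at least three. So it fixes every $f_j$, and thus preserves $V(X)$ and each $C_j$.
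\end{proof}
\end{lem}

We now have everything needed for our main result.

\begin{thm}\label{thm:main}
Let $1\le t\le d$ and $k=2^d$. For every
$$n\ge k\left(10d+t\,2^{\lceil d/t\rceil}\right)$$
there is a connected graph of order $n$ with a split set of $k$ mutually pseudosimilar vertices, each of degree $t$.
\begin{proof}
Consider the $k$ pins of $X^r$, each of which has degree $t$. The isomorphisms of Lemma~\ref{lem:cards} preserve colours. Extending them by the identity on the added vertices gives $X^r-s_a\cong X^r-s_b$ for all leaves $a$ and $b$. By Lemmas~\ref{lem:rigid} and~\ref{lem:frame} no two pins are similar in $X^r$. So the pins are mutually pseudosimilar.

Let $Y_{s_a}$ be the set of all decoders $c(a,B,\beta)$ with leaf $a$. These sets are pairwise disjoint. Moreover, $Y_{s_a}$ contains $N(s_a)$ and all the reattachments of $s_a$ given by Lemma~\ref{lem:cards}. Therefore the set of pins is split.

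It remains to count vertices. There are $2k-1$ nodes, of which $k$ are leaves. So $X$ has $2d(2k-1)$ wires, $4d(k-1)$ gates, $k$ pins and at most $kt2^{\lceil d/t\rceil}$ decoders. The number of colours is $m=d(d+1)+d^2+1$, and $X^2$ has $m+4$ more vertices than $X$. The order of $X^2$ is therefore at most
$$kt2^{\lceil d/t\rceil}+8dk+k+2d^2-5d+5.$$
We have $k\le dk$ and $2d^2-5d+5\le2d^2\le dk$, so this is at most $n$. Increasing $r$ by one adds one vertex, hence $X^r$ has order exactly $n$ for some $r\ge2$.
\end{proof}
\end{thm}

\begin{cor}\label{cor:p}
For every $n\ge24$:
$$\frac{n}{24\log_2n}<p(n)<n.$$
In particular, $\log p(n)/\log n$ tends to $1$.
\begin{proof}
Let $d\ge1$ be the largest integer with $12d2^d\le n$. Taking $t=d$ in Theorem~\ref{thm:main} gives $p(n)\ge2^d$. The choice of $d$ implies $n<24(d+1)2^d$. As $2^{d+1}\le n$, we have $d+1\le\log_2n$, and the lower bound follows. The upper bound was noted in the introduction.
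\end{proof}
\end{cor}

For split sets, Theorems~\ref{thm:lower} and~\ref{thm:main} agree up to a constant factor.

\begin{cor}\label{cor:split}
For $k\ge2$, the least order of a graph with a split set of $k$ mutually pseudosimilar vertices lies between $k\log_2k$ and $24k\lceil\log_2k\rceil$. If these vertices are required to have a fixed degree $t\ge1$, then the least order is $\Theta(k^{1+1/t})$ as $k$ tends to infinity.
\begin{proof}
The lower bounds are Theorem~\ref{thm:lower}. For the upper bounds let $d=\lceil\log_2k\rceil$, so $2^d<2k$, and take any $k$ pins in the graph of Theorem~\ref{thm:main}. With $t=d$ we can take the order to be $12d2^d<24kd$. If $t$ is fixed and $k\ge2^t$, then $t\le d$ and we can take the order to be at most
$$2k\left(10d+2t(2k)^{1/t}\right)=O(k^{1+1/t}).$$
\end{proof}
\end{cor}

\section{Further Questions}\label{sec:que}

Corollary~\ref{cor:p} determines the exponent of $p(n)$, but it falls short of deciding whether $p(n)$ is linear. Theorem~\ref{thm:lower} applies only to split sets, and we have no upper bound of this strength in general.

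\begin{que}
Is $p(n)=O(n/\log n)$? Is it at least true that $p(n)=o(n)$?
\end{que}

The proof of Theorem~\ref{thm:lower} does restrict what a linear construction could look like. The bound $|Y_v|\ge\log_2k$ does not use disjointness. So if $k\ge cn$, then however the sets $Y_v$ are chosen, some vertex lies in at least $c\log_2k$ of them.

The graphs $X^r$ contain vertices of large degree, namely the wires at the root and most of the vertices $f_j$. It would be interesting to know how much is lost when such vertices are forbidden.

\begin{que}
For fixed $\Delta\ge3$, how many mutually pseudosimilar vertices can a graph of order $n$ and maximum degree $\Delta$ have?
\end{que}

\end{document}
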